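\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open problem}

\newcommand{\boxi}{\operatorname{boxicity}}
\newcommand{\ilog}{\operatorname{log^{\star}}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\R}{\mathbb{R}}

\title{Separation Dimension, Boxicity and Maximum Degree:\\ Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{separation dimension} $\pi(H)$ of a hypergraph $H$ is the least number of permutations of its vertices such that, given any two disjoint edges, one of the permutations puts one edge entirely before the other. Basavaraju, Chandran, Mathew and Rajendraprasad proved that $\pi(H)$ is the boxicity of the line graph of $H$, and that $\pi(G) \leq 2^{9\ilog\Delta}\Delta$ for graphs $G$ of maximum degree $\Delta$. Scott and Wood lowered this bound to $20\Delta$. We give short, self-contained proofs of both theorems, the second in the stronger form $\pi(G) < 8\Delta + 21\log_2\Delta$. Our proof of the bound uses only maximum cuts, a greedy colouring and one union bound.
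\end{abstract}

\section{Introduction}

A permutation of a finite set \emph{separates} two disjoint subsets if it lists the whole of one subset before it lists any element of the other. The following notion is due to Basavaraju, Chandran, Mathew and Rajendraprasad \cite{BCMR}.

\begin{definition}
Let $H$ be a hypergraph. Call a family of permutations of $V(H)$ \emph{pairwise suitable} for $H$ when each pair of disjoint edges is separated by some member of the family. The least size of such a family is the \emph{separation dimension} $\pi(H)$.
\end{definition}

This parameter is tied to an older one, which Roberts \cite{Roberts} introduced in 1969.

\begin{definition}
A \emph{$k$-box} is a product of $k$ closed real intervals. A \emph{$k$-box representation} of a graph $G$ assigns $k$-boxes to the vertices so that two distinct vertices are adjacent exactly when their boxes meet. The least $k$ that admits one is $\boxi(G)$.
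\end{definition}

\begin{definition}
The \emph{line graph} $L(H)$ has the edges of $H$ as its vertices, two of them being adjacent when they intersect.
\end{definition}

We are concerned with two theorems of \cite{BCMR}. One is the identity $\pi(H) = \boxi(L(H))$, on which that paper is built and which appears with the same proof in \cite{BCGMR}. The other, much harder, is the bound $\pi(G) \leq 2^{9\ilog\Delta}\Delta$ for graphs of maximum degree $\Delta$, which was published in \cite{ABCMR}. It improved the $O(\Delta\log\log\Delta)$ bound that Chandran, Mathew and Sivadasan \cite{CMS} had obtained for the boxicity of line graphs. Scott and Wood \cite{SW} then proved $\pi(G) < 20\Delta$, confirming a conjecture made in \cite{BCMR,ABCMR}. These bounds do not follow from the general bound on boxicity in terms of maximum degree, whose correct order is $\Delta\log\Delta$ by a recent preprint of Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}.

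The proofs of the degree bound in \cite{BCMR,ABCMR} and \cite{SW}, which are the only ones we know of, share a plan. The Lov\'asz local lemma and a Chernoff bound split the vertices into parts with small degrees between them. Induction on $\Delta$ handles each pair of parts, and a further lemma combines the resulting families. The theorem of \cite{CMS} supplies the base case. To keep the losses in this recursion bounded, Scott and Wood also introduce an auxiliary parameter, the strong separation dimension.

\subsection{Summary of results}

\begin{enumerate}
\item For every hypergraph $H$, $\pi(H) = \boxi(L(H))$ (Theorem \ref{theoremIdentity}).

The original proof is already short, so the gain here is modest. Our proof streamlines it: a single sweep along each axis replaces Roberts' lemma on interval supergraphs, the Helly property and the clique regions. The direction from permutations to boxes uses the same construction as \cite{BCMR}.

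\item For every graph $G$ of maximum degree $\Delta \geq 1$, $\pi(G) < 8\Delta + 21\log\Delta < 20\Delta$ (Theorem \ref{theoremDegree}). This contains the bounds of \cite{BCMR} and \cite{SW} for every $\Delta$.

This is the main simplification. We colour the vertices once, with $O(\Delta^3)$ colours, and write the permutations down directly. Pairs of edges with four different colours need $O(\log\Delta)$ random orders of the colours. Pairs that share a colour need two permutations for each of $O(\Delta)$ star forests. The proof needs no local lemma, no concentration inequality, no induction on $\Delta$ and no earlier bound on $\pi$.
\end{enumerate}

Several ingredients of the second proof are borrowed. Lemma \ref{lemmaFour}, on random orders of colour classes, is a special case of an argument in \cite[Theorem 6 and Lemma 7]{BCMR}, also used in \cite{SW}. Distance-two colourings were applied to boxicity by Chandran, Francis and Sivadasan \cite{CFS}, and they give the bound $\pi(G) = O(\Delta^2)$ noted in \cite{BCMR}. Listing the stars of a star forest as blocks, forwards and backwards, is the method of \cite[Theorem 13]{BCMR} for degenerate graphs. Halving degrees by a maximum cut is classical; see \cite{Lovasz}.

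What we believe to be new is Lemma \ref{lemmaShared} and the colouring that makes it applicable. In \cite{CMS} and \cite[Theorem 13]{BCMR}, each matching or star forest costs a doubly logarithmic number of permutations. Here it costs two, because it is only responsible for pairs of edges that share a colour.

\subsection{Outline of the paper}

Section \ref{sectionIdentity} proves the identity and Section \ref{sectionUpper} proves the degree bound. Neither depends on the other. Section \ref{sectionDiscussion} discusses the leading constant.

\subsection{Notational note}

Graphs and hypergraphs are finite, and graphs are simple. We write $[n] = \{1,\ldots,n\}$. Logarithms have base $2$ unless another base is shown, and $\ilog x$ counts the applications of $\log$ needed to bring $x$ down to at most $1$. A \emph{distance-two colouring} gives different colours to any two distinct vertices that are adjacent or have a common neighbour.

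We give complete graphs boxicity $0$. In \cite{BCMR} boxicity is required to be positive; under that convention the identity has a trivial exception, namely when $H$ has no two disjoint edges.

\section{Permutations and box representations}
\label{sectionIdentity}

\begin{theorem}
\label{theoremIdentity}
For every hypergraph $H$, $\pi(H) = \boxi(L(H))$.
\end{theorem}

\begin{proof}
Each side is $0$ exactly when $H$ has no two disjoint edges. So let $k \geq 1$.

Given a pairwise suitable family of $k$ permutations, place each vertex at the point of $\R^k$ formed by its $k$ positions, and give each edge the smallest box containing its vertices. (An empty edge gets a box away from all the others.) Edges with a common vertex get boxes with a common point. Edges separated by the $i$-th permutation get boxes that are disjoint along the $i$-th axis. So these boxes represent $L(H)$.

Conversely, given a $k$-box representation of $L(H)$, form one permutation for each axis. Go through the edges in increasing order of the right ends of their intervals on that axis, and write down each vertex when it is first met. Put isolated vertices last. If $e$ and $f$ are disjoint edges, then on some axis the interval of one of them, say $e$, ends before that of $f$ begins. The same is then true of every edge up to and including $e$ in the sweep, so all these edges are disjoint from $f$. Hence all of $e$ is written down before any vertex of $f$.
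\end{proof}

\section{Upper bound}
\label{sectionUpper}

\subsection{Two auxiliary lemmas}

In a properly coloured graph, two disjoint edges either have four different colours on their ends or share a colour. We give one lemma for each case.

\begin{lemma}
\label{lemmaFour}
Let the vertices of a graph be coloured from $[N]$, and let $t$ be a positive integer with $(3/2)^t > N^4/8$. Then some $t$ permutations separate every pair of edges whose ends have four different colours.
\end{lemma}

\begin{proof}
A uniformly random order of $[N]$ separates two given disjoint $2$-sets with probability $1/3$. There are $3\binom{N}{4} \leq N^4/8$ pairs of disjoint $2$-sets. Since $(2/3)^t N^4/8 < 1$, the union bound gives $t$ orders of $[N]$ that together separate all these pairs. In each order, replace every colour by the vertices of that colour.
\end{proof}

\begin{lemma}
\label{lemmaShared}
Let $\varphi : V \to [N]$ be a distance-two colouring of a graph with vertex set $V$, and let $r : V \to V$ send each vertex to itself or to one of its neighbours. Then some two permutations separate every pair of disjoint edges $\{a,b\}$, $\{c,d\}$ with
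\begin{equation}
\label{equationShared}
\varphi(a) = \varphi(c), \qquad r(a) = r(b) = a, \qquad r(c) = c.
\end{equation}
\end{lemma}

\begin{proof}
Partition $V$ into the blocks $B_u = r^{-1}(u)$, and give $B_u$ the colour $\varphi(u)$. Both permutations list the vertices block by block, in increasing order of block colour. Blocks of the same colour appear in some fixed order in the first permutation, and in the opposite order in the second.

Suppose that (\ref{equationShared}) holds. Then $a,b \in B_a$ and $c \in B_c$, and these two blocks are distinct and have the same colour. If $d \in B_c$, both permutations separate the two edges.

Otherwise $r(d) \neq c$. As $r(d)$ is $d$ or a neighbour of $d$, it is within distance two of $c$, so $\varphi(r(d)) \neq \varphi(c)$. Thus the block of $d$ differs in colour from $B_a$, and $d$ lies on the same side of $B_a$ in both permutations. The vertex $c$ lies before $B_a$ in one permutation and after it in the other. So one of the permutations has $c$ and $d$ on the same side of $B_a$, and it separates the two edges.
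\end{proof}

\subsection{Maximum degree}

It remains to find a colouring and $O(\Delta)$ maps $r$ such that (\ref{equationShared}) covers all pairs of edges sharing a colour. We let each map fix one side of a cut, and we record the sides in the colours. Then a map that fixes $a$ for this reason also fixes $c$.

\begin{theorem}
\label{theoremDegree}
Every graph $G$ of maximum degree $\Delta \geq 1$ satisfies $\pi(G) < 8\Delta + 21\log\Delta$.
\end{theorem}

\begin{proof}
Write $V = V(G)$, and fix a linear order on $V$.

\medskip\noindent\emph{The cuts.}
Let $G_0 = G$. Given $G_j$, take a maximum cut $(A_j, V \setminus A_j)$ of $G_j$, and delete the edges crossing it to obtain $G_{j+1}$. Each vertex loses at least half of its edges, since otherwise moving it to the other side would enlarge the cut. So $G_j$ has maximum degree at most $\Delta/2^j$. For $m = \floor{\log\Delta} + 1$, the graph $G_m$ has no edges. Hence every edge of $G$ is, for some $j < m$, an edge of $G_j$ that crosses the $j$-th cut.

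\medskip\noindent\emph{The colouring.}
A vertex of $G$ has a common neighbour with at most $\Delta(\Delta-1) < \Delta^2$ other vertices. So we can greedily choose $\psi : V \to [\Delta^2]$ that differs on any two vertices with a common neighbour. Give $v$ the colour
$$\varphi(v) = \big(\psi(v),\ \{j < m : v \in A_j\}\big).$$
There are $N = 2^m\Delta^2 \leq 2\Delta^3$ possible colours, which we identify with $[N]$. Vertices of the same colour lie on the same side of every cut. In particular they are not adjacent, so $\varphi$ is a distance-two colouring.

\medskip\noindent\emph{Edges with four different colours.}
Since $N^4/8 \leq 2\Delta^{12}$ and $1/\log(3/2) < 1.71$, Lemma \ref{lemmaFour} separates all such pairs with
$$\floor{\log_{3/2}(2\Delta^{12})} + 1 < 3 + 21\log\Delta$$
permutations.

\medskip\noindent\emph{Edges that share a colour.}
For each $j < m$, each side $S$ of the $j$-th cut, and each integer $i$ with $1 \leq i \leq \Delta/2^j$, define a map $r$ as follows. If $v \notin S$ and $v$ has at least $i$ neighbours in $S$ in the graph $G_j$, let $r(v)$ be the $i$-th of them. In all other cases let $r(v) = v$. Take the two permutations that Lemma \ref{lemmaShared} gives for each of these maps. The integer $\sum_{j<m}\floor{\Delta/2^j}$ is less than $2\Delta$, so we have taken at most $4(2\Delta - 1)$ permutations.

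Let $\{a,b\}$ and $\{c,d\}$ be disjoint edges with $\varphi(a) = \varphi(c)$. Choose $j$ so that $\{a,b\}$ is an edge of $G_j$ crossing the $j$-th cut, and let $S$ be the side containing $a$. Choose $i$ so that $a$ is the $i$-th neighbour of $b$ in $S$ in the graph $G_j$. The corresponding map has $r(a) = r(b) = a$. Since $c$ has the colour of $a$, it also lies in $S$, and so $r(c) = c$. Thus (\ref{equationShared}) holds and the two edges are separated.

\medskip
Every pair of disjoint edges is of one of these two kinds. Therefore
\[
\pi(G) < (3 + 21\log\Delta) + (8\Delta - 4) < 8\Delta + 21\log\Delta. \qedhere
\]
\end{proof}

\begin{corollary}[\cite{BCMR,SW}]
Every graph $G$ of maximum degree $\Delta \geq 1$ satisfies $\pi(G) < 20\Delta$ and $\pi(G) \leq 2^{9\ilog\Delta}\Delta$.
\end{corollary}

\begin{proof}
We have $(\log\Delta)/\Delta \leq 1/(e\ln 2) < 4/7$, so $21\log\Delta < 12\Delta$. This gives the first bound. For $\Delta \geq 2$ the second follows, because $\ilog\Delta \geq 1$. For $\Delta = 1$ the edges form a matching, and one permutation listing them one after another suffices.
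\end{proof}

\subsubsection*{Tightness of Theorem \ref{theoremDegree}}

Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABCMR} showed that, for each $\Delta$, almost all $\Delta$-regular graphs have separation dimension at least $\lceil \Delta/2 \rceil$. So only the constant factor in Theorem \ref{theoremDegree} can be improved.

\section{Discussion and open problems}
\label{sectionDiscussion}

We chose the constant $8$ to keep the proof to two cases. A third case, treated by the $3$-mixing argument of \cite[Lemma 7]{BCMR}, gives
$$\pi(G) \leq 4\Delta + O(\log\Delta).$$

To see this, keep only the maps with $S = A_j$, which cost fewer than $4\Delta$ permutations. They still separate disjoint edges that carry the same two colours. Indeed, if the first edge is deleted at the $j$-th cut, we may take $a$ to be its end in $A_j$, and $c$ to be the end of the second edge with colour $\varphi(a)$. Lemma \ref{lemmaFour} handles pairs with four colours as before.

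The remaining pairs carry colours $\{\alpha,\beta\}$ and $\{\alpha,\gamma\}$ with $\beta \neq \gamma$. A random order of the colours puts $\alpha$ between $\beta$ and $\gamma$ with probability $1/3$. By the union bound, some $O(\log N) = O(\log\Delta)$ orders together do this for all triples. Turn each order into two permutations of $V$, with opposite orders inside every colour class. When $\alpha$ lies between $\beta$ and $\gamma$, one of these two permutations separates the edges.

Asymptotically, a factor of $8$ still lies between this bound and the lower bound of \cite{ABCMR}.

\begin{openproblem}
Is the separation dimension of every graph of maximum degree $\Delta$ at most $\left(\frac{1}{2} + o(1)\right)\Delta$?
\end{openproblem}

\end{document}
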